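\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\K}{\tilde{\mathcal{K}}}
\newcommand{\Ld}{[\mathcal{L}_d]}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

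\title{Minkowski's Conjecture and Escape of Mass in Positive Characteristic via Chip Firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soffer Aranov proved that, over $\mathbb{F}_q((x^{-1}))$, infinitely many compact orbits of the diagonal group have the same multiplicative covering radius $q^{-d}$ as the standard lattice, and that a sequence of compact orbits can lose all of its mass. We give a short, self-contained proof of both results. They follow from one dichotomy for a group of units, which is proved by a chip-firing argument of a few lines.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq 2$, let $X_d$ be the space of unimodular lattices in $\mathbb{R}^d$, and let $A_{\mathbb{R}}$ be the diagonal subgroup of $\operatorname{SL}_d(\mathbb{R})$. The multiplicative covering radius
$$\mu(\Lambda)=\sup_{\bv\in\mathbb{R}^d}\ \inf_{\bw\in\bv+\Lambda}|w_1\cdots w_d|$$
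is constant along $A_{\mathbb{R}}$-orbits in $X_d$. A classical problem is to determine where it is largest.

\begin{conjecture}[Minkowski]\label{conj}
Every $\Lambda\in X_d$ has $\mu(\Lambda)\leq 2^{-d}$, and equality holds only on $A_{\mathbb{R}}\mathbb{Z}^d$.
\end{conjecture}

Although the orbit of $\mathbb{Z}^d$ is divergent, it can be approached by compact orbits. Cassels \cite{C} constructed compact orbits on which $\mu$ tends to $2^{-d}$. Building on his construction, Shapira \cite{S15} found compact orbits which accumulate only on $A_{\mathbb{R}}\mathbb{Z}^d$, and deduced that their invariant probability measures tend to zero.

Soffer Aranov \cite{SA} carried both results over to positive characteristic. There the compact orbits attain the value of the standard lattice, so the uniqueness part of Conjecture \ref{conj} fails. She later proved that the inequality does hold for every lattice in that setting \cite{SA2}. Al\`i, Murru and Pintore \cite{AMP} have shown that it is strict for some lattices whenever $d\geq\max\{3,q\}$, where $q$ is the size of the field of constants. The purpose of this paper is to prove the main results of \cite{SA} by a much shorter argument.

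\subsection{The Positive Characteristic Setting}

Fix $d\geq2$ and a prime power $q$. Put $\cR=\mathbb{F}_q[x]$ and $\K=\mathbb{F}_q((x^{-1}))$, with the absolute value $|f|=q^{\deg f}$. For a vector or a matrix, $\|\cdot\|$ is the largest absolute value of an entry. For $\bv\in\K^d$, put $N(\bv)=\prod_i|v_i|$.

Vectors are multiplied coordinatewise. This makes $\K^d$ a $\K$-algebra with identity $\mathbf{1}=(1,\dots,1)$. We identify its group of invertible elements $A=(\K^*)^d$ with the group of diagonal matrices, so that $N(\ba)=|\det\ba|$.

A lattice is a set $\Lambda=g\cR^d$ with $g\in\operatorname{GL}_d(\K)$, and $\det(\Lambda)=|\det g|$. Square brackets denote classes modulo scalars. Thus $[A]=A/\K^*$ acts on the space $\Ld=\operatorname{PGL}_d(\K)/\operatorname{PGL}_d(\cR)$ of homothety classes of lattices. On this space we define
$$\mu([\Lambda])=\frac{1}{\det(\Lambda)}\sup_{\bv\in\K^d}\ \inf_{\bw\in\bv+\Lambda}N(\bw),
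\qquad
\ell([\Lambda])=\frac{1}{\det(\Lambda)^{1/d}}\min_{0\neq\bw\in\Lambda}\|\bw\|.$$
The function $\mu$ is $[A]$-invariant, and $\mu([\cR^d])=q^{-d}$. By the ultrametric inequality, a matrix $h$ satisfies
\begin{equation}\label{eqn:isom}
\|h-\Id\|<1\quad\Longrightarrow\quad|\det h|=1\ \text{ and }\ \|h\bv\|=\|\bv\|\ \text{ for all }\bv\in\K^d.
\end{equation}
In particular the positive function $\ell$ is locally constant, and so it is bounded away from zero on compact sets.

\subsection{Main Results}

We prove the following three statements, which are Theorem 1.9, Theorem 1.12 and Corollary 1.13 of \cite{SA}.

\begin{theorem}\label{thm:Mink}
The function $\mu$ equals $q^{-d}$ on infinitely many compact $[A]$-orbits in $\Ld$.
\end{theorem}

\begin{theorem}\label{thm:limit}
There are compact orbits $[A]\fx_k\subseteq\Ld$, $k\geq1$, such that for any choice of $\fy_k\in[A]\fx_k$, all accumulation points of $(\fy_k)$ lie in $[A][\cR^d]$.
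\end{theorem}

\begin{corollary}\label{cor:mass}
For any orbits as in Theorem \ref{thm:limit}, the $[A]$-invariant probability measures on $[A]\fx_k$ tend to zero in the weak-$*$ topology.
\end{corollary}

\begin{proof}
We argue as in \cite{S15,SA}. A weak-$*$ accumulation point $\nu$ is a finite $[A]$-invariant measure. Every neighbourhood of a point in its support meets $[A]\fx_k$ for infinitely many $k$, so the support lies in $[A][\cR^d]$. For $\mathbf{t}=(x^{-1},1,\dots,1)$ and any $\ba\in A$, we have $\ell([\mathbf{t}^n\ba\cR^d])\to0$ as $n\to\infty$. Hence no point of the support is recurrent under $\mathbf{t}$, and Poincar\'e recurrence gives $\nu=0$.
\end{proof}

The examples are explicit. Let $\bQ=(Q_1,\dots,Q_d)\in\cR^d$ satisfy
$$s(\bQ):=\min_{i\neq j}|Q_i-Q_j|>1.$$
By Lemma \ref{lem:roots} below, the polynomial $P(T)=\prod_{j=1}^d(T-Q_j)-1$ has distinct roots $\theta_1,\dots,\theta_d\in\K$. Put $\theta=(\theta_1,\dots,\theta_d)$ and
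$$\Lambda_{\bQ}=\cR[\theta]=\cR\mathbf{1}+\cR\theta+\dots+\cR\theta^{d-1}\subseteq\K^d,\qquad\fx_{\bQ}=[\Lambda_{\bQ}].$$

\begin{theorem}\label{thm:explicit}
The lattices $\fx_{\bQ}$ have the following properties.
\begin{enumerate}
\item\label{it:compact} The orbit $[A]\fx_{\bQ}$ is compact.
\item\label{it:limit} If $s(\bQ_k)\to\infty$ and $\fy_k\in[A]\fx_{\bQ_k}$, then all accumulation points of $(\fy_k)$ lie in $[A][\cR^d]$.
\item\label{it:mu} If $x$ divides every $Q_i$, then $\mu(\fx_{\bQ})=q^{-d}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:Mink} and \ref{thm:limit}]
Apply Theorem \ref{thm:explicit} to $\bQ_k=x^k(1,x,\dots,x^{d-1})$, $k\geq1$. It only remains to see that infinitely many different orbits occur. We have $\mathbf{1}\in\Lambda_{\bQ_k}$, while $\det(\Lambda_{\bQ_k})\to\infty$ by \eqref{eqn:det} below. So $\ell(\fx_{\bQ_k})\to0$, and the $\fx_{\bQ_k}$ do not lie in a finite union of compact orbits.
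\end{proof}

In \cite{SA}, part (\ref{it:mu}) is obtained for $Q_i=Qa_i$, where the $a_i$ are fixed distinct multiples of $x^2$ and $|Q|$ is sufficiently large. Here any $d$ distinct multiples of $x$ will do.

The polynomial $P$, its units and the bases made of their products come from the Cassels--Shapira construction, as adapted in \cite{SA}. The grid in \S\ref{sec:Mink} is also that of \cite{SA}. The difference lies in how they are used. The proof in \cite{SA} approximates the logarithms of the units by a regular simplex, and quotes from \cite{S15} a covering theorem that locates the points which are hardest to cover. It then treats these points by asymptotic estimates for a basis matrix and its inverse. It also uses irreducibility of $P$, Dirichlet's unit theorem and semicontinuity of $\mu$.

We replace all of these steps by Proposition \ref{prop:key}. The point is that, in positive characteristic, the logarithms of the units generate exactly the Laplacian lattice of a graph. The idea behind Proposition \ref{prop:key} is the reduced divisor argument of Baker and Norine \cite[Proposition 3.1 and Theorem 3.3]{BN}, a form of Dhar's burning algorithm \cite{D}. The case we need is especially easy, and we prove it in full.

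\subsection{Structure of this Article}

In \S\ref{sec:Mass} we construct the lattices, prove Proposition \ref{prop:key}, and deduce parts (\ref{it:compact}) and (\ref{it:limit}) of Theorem \ref{thm:explicit}. Part (\ref{it:mu}) is deduced in \S\ref{sec:Mink}.

\section{Escape of Mass}\label{sec:Mass}

Fix $\bQ$ with $s=s(\bQ)>1$, and write $\Lambda=\Lambda_{\bQ}$.

\subsection{Construction of the Lattices}

\begin{lemma}\label{lem:roots}
For each $i$, the polynomial $P$ has a root $\theta_i\in\K$ with $|\theta_i-Q_i|\leq1$.
\end{lemma}

\begin{proof}
On the ball $B=\{t\in\K:|t-Q_i|\leq1\}$ we have $|t-Q_j|\geq s$ for $j\neq i$. So each function $(t-Q_j)^{-1}$, $j\neq i$, is bounded by $1$ and $s^{-2}$-Lipschitz on $B$. By the ultrametric inequality, the same is true of their product. Therefore $t\mapsto Q_i+\prod_{j\neq i}(t-Q_j)^{-1}$ is a contraction of $B$ into itself. Its fixed point is a root of $P$.
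\end{proof}

It follows that $|\theta_i-\theta_j|=|\theta_i-Q_j|=|Q_i-Q_j|\geq s$ for $i\neq j$. By Vandermonde's formula, the ring $\Lambda$ is a lattice with
\begin{equation}\label{eqn:det}
\det(\Lambda)=\prod_{i<j}|\theta_i-\theta_j|\geq s.
\end{equation}
Put $\omega_j=\theta-Q_j\mathbf{1}\in\Lambda$, and let $U$ be the set of all finite products of the $\omega_j$. Since $\omega_1\cdots\omega_d=\mathbf{1}$, the set $U$ is a group of units of $\Lambda$. Every $\bu\in U$ therefore satisfies $\bu\Lambda=\Lambda$, and hence $N(\bu)=1$.

For $I\subseteq\{1,\dots,d\}$, write $\omega_I=\prod_{j\in I}\omega_j$. If $I$ is non-empty and proper, then the coordinates of $\omega_I$ satisfy
\begin{equation}\label{eqn:fire}
|(\omega_I)_i|\geq s\quad\text{for }i\notin I,\qquad\qquad|(\omega_I)_i|\leq s^{-1}\quad\text{for }i\in I.
\end{equation}
The first inequality holds for each factor. The second is the first one applied to the complement $I^c$, because $\omega_I=\omega_{I^c}^{-1}$.

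\begin{lemma}\label{lem:basis}
Let $\prec$ be a linear order on $\{1,\dots,d\}$. Put $I(i)=\{l:l\prec i\}$, and define $\bc\in A$ by $c_i=(\omega_{I(i)})_i$. Then $\Lambda=\bc h\cR^d$ for a matrix $h$ with $\|h-\Id\|\leq s^{-1}$.
\end{lemma}

\begin{proof}
The vectors $\omega_{I(j)}$ are the values at $\theta$ of monic polynomials in $\cR[T]$ of degrees $0,1,\dots,d-1$, so they form a basis of $\Lambda$. Thus $\Lambda=\bc h\cR^d$, where $h_{ij}=(\omega_{I(j)})_i/(\omega_{I(i)})_i$. Clearly $h_{ii}=1$. If $i\prec j$, then $h_{ij}=(\omega_J)_i$ for $J=\{l:i\preceq l\prec j\}$, which contains $i$ but not $j$. If $j\prec i$, then $h_{ij}=1/(\omega_J)_i$ for $J=\{l:j\preceq l\prec i\}$, which contains $j$ but not $i$. In both cases \eqref{eqn:fire} gives $|h_{ij}|\leq s^{-1}$.
\end{proof}

\subsection{The Structure of the Orbit}

Every lattice $\ba\Lambda$ either contains a short vector coming from a unit, or has a long and almost diagonal basis.

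\begin{proposition}\label{prop:key}
For every $\ba\in A$, one of the following holds.
\begin{enumerate}
\item[(a)] There is $\bu\in U$ with $\|\ba\bu\|<1$.
\item[(b)] We have $\ba\Lambda=\bb h\cR^d$, where $\bb\in A$, $|b_i|\geq1$ for all $i$, and $\|h-\Id\|\leq s^{-1}$.
\end{enumerate}
In case \textup{(b)}, $N(\ba)\det(\Lambda)=N(\bb)\geq1$.
\end{proposition}

\begin{proof}
Suppose that (a) fails, and let
$$S=\{\bz\in\ba U:|z_i|<1\text{ for all }i\neq1\}.$$
By \eqref{eqn:fire}, $S$ contains $\ba\omega_1^{-n}$ for large $n$. Since (a) fails, every $\bz\in S$ has $|z_1|\in\{1,q,q^2,\dots\}$. Choose $\bz\in S$ with $|z_1|$ minimal.

Let $I$ be a proper subset of $\{1,\dots,d\}$ containing $1$. By \eqref{eqn:fire}, multiplication by $\omega_I$ strictly shrinks the coordinates indexed by $I$. It shrinks the first coordinate, so $\bz\omega_I\notin S$ by minimality. Hence $|(\bz\omega_I)_i|\geq1$ for some $i\neq1$. This $i$ is not in $I$, because $|z_i|<1$.

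Start from $I=\{1\}$ and adjoin such an index $i$ repeatedly, until $I=\{1,\dots,d\}$. Let $\prec$ be the order in which the indices enter. In the notation of Lemma \ref{lem:basis},
$$|z_ic_i|=|(\bz\omega_{I(i)})_i|\geq1\quad\text{for all }i,$$
where for $i=1$ this is the inequality $|z_1|\geq1$. Since $\ba\Lambda=\bz\Lambda=\bz\bc h\cR^d$, we obtain (b) with $\bb=\bz\bc$. The last assertion follows from \eqref{eqn:isom} by taking determinants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(\ref{it:compact})]
Given $\ba\in A$, multiply it by a power of $x$ so that $q^{-d}\leq N(\ba)\det(\Lambda)<1$. Then (b) is impossible, so for some $\bu\in U$ the vector $\ba\bu$ lies in
$$\{\bz:\|\bz\|\leq1,\ N(\bz)\geq q^{-d}/\det(\Lambda)\},$$
which is a compact subset of $A$. As $\ba\Lambda=\ba\bu\Lambda$, the orbit is the image of this set under the continuous map $\bz\mapsto[\bz\Lambda]$.
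\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(\ref{it:limit})]
Let $0<\delta\leq1$, and let $\fy=[\ba\Lambda]$ satisfy $\ell(\fy)\geq\delta$. Scale $\ba$ so that the shortest non-zero vector of $\ba\Lambda$ has norm $1$. Then $\det(\ba\Lambda)\leq\delta^{-d}$, and (a) is impossible because $\ba U\subseteq\ba\Lambda\setminus\{0\}$. Therefore
\begin{equation}\label{eqn:near}
\fy=[\bb h\cR^d],\qquad1\leq|b_i|\leq\delta^{-d}\ \text{ for all }i,\qquad\|h-\Id\|\leq s^{-1}.
\end{equation}
Now suppose that a subsequence of $(\fy_k)$ converges. Along it, $\ell(\fy_k)\geq\delta$ for some fixed $\delta>0$. By \eqref{eqn:near}, $\fy_k=[\bb_kh_k\cR^d]$, where $h_k\to\Id$ and the $\bb_k$ lie in a compact subset of $A$. Along a further subsequence $\bb_k\to\bb\in A$, and so the limit is $[\bb\cR^d]$.
\end{proof}

\begin{remark}
This remark is not needed for the theorems. Let $\rho(\ba)=(\deg a_1,\dots,\deg a_d)$. The vectors $-\rho(\omega_j)$ are the columns of the Laplacian matrix of the graph with $\deg(Q_i-Q_j)$ edges between $i$ and $j$. Multiplying by $\omega_j$ thus fires the vertex $j$. Proposition \ref{prop:key} corresponds to the alternative of \cite[Theorem 3.3]{BN} for the divisor $-\rho(\ba)-(1,\dots,1)$.

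The proof also gives rates, as does the one in \cite{SA}. By \eqref{eqn:near}, a point of the orbit with $\ell\geq\delta$ is the image of a point of $[A][\cR^d]$ under a matrix $\bb h\bb^{-1}$ within $\delta^{-d}s^{-1}$ of $\Id$. Moreover, such points carry mass
$$\ll_d\left(\frac{1+\log_q\delta^{-1}}{\log_qs}\right)^{d-1}.$$
Indeed, the invariant probability measure on the orbit is the image of the Haar measure on $A/\K^*U$. The map $\rho$ sends the latter to the uniform measure on $\mathbb{Z}^d/(\mathbb{Z}(1,\dots,1)+\rho(U))$. By the matrix-tree theorem, this finite group has at least $(\log_qs)^{d-1}$ elements. If $\ell([\ba\Lambda])\geq\delta$, then $\ba\in\K^*U\bc^{-1}\bb$ with $\bb$ as in \eqref{eqn:near} and one of at most $d!$ vectors $\bc$. This leaves $\ll_d(1+\log_q\delta^{-1})^{d-1}$ possible classes for $\rho(\ba)$.
\end{remark}

\section{Proof of Theorem \ref{thm:explicit}(\ref{it:mu})}\label{sec:Mink}

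\subsection{The Upper Bound}

Write $\Lambda=\bc h\cR^d$ as in Lemma \ref{lem:basis}, for any order. Removing polynomial parts shows that every coset of $\Lambda$ in $\K^d$ contains a vector $\bc h\mathbf{f}$ with $\|\mathbf{f}\|\leq q^{-1}$. By \eqref{eqn:isom},
$$N(\bc h\mathbf{f})\leq q^{-d}N(\bc)=q^{-d}\det(\Lambda).$$
Hence $\mu(\fx_{\bQ})\leq q^{-d}$.

\subsection{The Lower Bound}

Assume that $x$ divides every $Q_i$. Consider the grid
$$y=\bv+\Lambda,\qquad\bv=x^{-1}(\mathbf{1}+\theta+\dots+\theta^{d-1}),$$
and define $\bp\in A$ by $p_i=\prod_{j\neq i}(\theta_i-\theta_j)$. By \eqref{eqn:det}, $N(\bp)=\det(\Lambda)^2$. The next lemma is an exact form of \cite[Lemmas 3.4 and 3.5]{SA}.

\begin{lemma}\label{lem:grid}
For all $\bw\in y$ and $\bu\in U$, we have $\|x\bp^{-1}\bw\bu\|\geq1$.
\end{lemma}

\begin{proof}
Since $P(T)\equiv T^d-1\pmod x$, we have $(\theta-\mathbf{1})\bv=x^{-1}(\theta^d-\mathbf{1})\in\Lambda$. Also $Q_j\bv\in\Lambda$. Hence $\omega_j\bv\in\bv+\Lambda$ for every $j$, and so $U$ preserves $y$. We may therefore assume that $\bu=\mathbf{1}$.

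Write $\bw=f(\theta)$, where $f\in\K[T]$ has degree less than $d$. The coefficient of $T^{d-1}$ in $f$ lies in $x^{-1}+\cR$, so its absolute value is at least $q^{-1}$. By Lagrange interpolation, this coefficient equals $\sum_iw_i/p_i$. Hence $|w_i/p_i|\geq q^{-1}$ for some $i$.
\end{proof}

Fix $\bw\in y$. Let $\ba\in A$ be obtained from $x\bp^{-1}\bw$ by replacing its zero coordinates, if there are any, with arbitrary non-zero values. By Lemma \ref{lem:grid}, $\|\ba\bu\|\geq1$ for all $\bu\in U$. So Proposition \ref{prop:key} gives $N(\ba)\det(\Lambda)\geq1$. A zero coordinate would allow us to make $N(\ba)$ arbitrarily small, so there are none, and $\ba=x\bp^{-1}\bw$. Therefore
$$1\leq N(\ba)\det(\Lambda)=\frac{q^dN(\bw)}{\det(\Lambda)}.$$
Thus $N(\bw)\geq q^{-d}\det(\Lambda)$ for every $\bw\in y$, and $\mu(\fx_{\bQ})\geq q^{-d}$. This completes the proof of Theorem \ref{thm:explicit}. \qed

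\end{document}
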